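\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,dsfont}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\E}{\mathbb{E}_{\mu}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathds{1}}
\newcommand{\ma}{\mathsf{a}}
\newcommand{\mn}{\mathsf{u}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\begin{center}
{\Large\textbf{Exact rates in the limit laws for cotangent and Diophantine sums}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $f$ be a $1$-periodic function with a singularity of order $p\ge1$ at the integers. Borda, Fr\"uhwirth and Hauke proved stable limit laws for $\sum_{n=1}^N f(n\alpha)/n^p$ at a random $\alpha$, with rate $(\log\log N/\log N)^{1/4}$ when $p=1$. We determine the true rate for every $p\ge1$. The Kolmogorov distance in their joint limit law is asymptotic to an explicit multiple of $(\log\log N)^3/\log N$ if $p=1$, and of $\log\log N/\log N$ if $p>1$. For the cotangent sum with a Cauchy limit and uniform $\alpha$, all logarithmic corrections cancel, and the exact order is $1/\log N$. The proofs rest on the equidistribution of horocycles, Schmidt's formula for pairs of lattice points, and continued fractions.
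\end{abstract}

\section{Introduction}

The size of the sums
\[ \sum_{n=1}^N\frac{\cot(\pi n\alpha)}{n}\qquad\text{and}\qquad\sum_{n=1}^N\frac{|\cot(\pi n\alpha)|}{n} \]
is governed by the rational approximations to $\alpha$, a theme that goes back to Hardy and Littlewood \cite{HL}. Borda, Fr\"uhwirth and Hauke \cite{BFH} showed that for random $\alpha$ both sums have stable limit distributions. They bounded the Kolmogorov distance from the limit by $O((\log\log N/\log N)^{1/4})$, and we are not aware of any later improvement. The aim of this paper is to find the true size of this distance.

We write $\lambda$ for the Lebesgue measure. The distribution $\mu$ of $\alpha\in[0,1]$ is always assumed to have a density $h$ of bounded variation. This is weaker than the assumption under which the rates in \cite{BFH} are proved, namely that $h$ is positive and Lipschitz. For $p\ge1$, let $G_p$ be the distribution function of the stable law $\mathrm{Stab}(1/p,1)$, whose characteristic function is $e^{\Psi}$ with
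\[ \Psi(\tau)=-|\tau|-\frac{2i}{\pi}\tau\log|\tau|\quad\text{if }p=1,\qquad \Psi(\tau)=-\frac{(-i\tau)^{1/p}}{\cos\frac{\pi}{2p}}\quad\text{if }p>1 . \]
Powers and logarithms take their principal values. The symmetric law $\mathrm{Stab}(1/p,0)$ has characteristic function $\exp(-|\tau|^{1/p})$, and $\gamma$ is Euler's constant.

\begin{thm}\label{cot}
Let $E_N=\frac1\pi(\log N)^2+\frac2\pi\log N\log\log N-\frac2\pi\big(\gamma+\log\frac{\pi^2}{6}-\frac{12\zeta'(2)}{\pi^2}-1\big)\log N$. As $N\to\infty$,
\[ \sup_{x\in\R}\left|\lambda\left(\frac1{\log N}\sum_{n=1}^N\frac{\cot(\pi n\alpha)}n\le x\right)-\frac12-\frac{\arctan x}{\pi}\right|\asymp\frac1{\log N} \]
and
\[ \sup_{x\in\R}\left|\lambda\left(\frac1{\log N}\bigg(\sum_{n=1}^N\frac{|\cot(\pi n\alpha)|}n-E_N\bigg)\le x\right)-G_1(x)\right|\sim\frac{8\|G_1''\|_\infty}{3\pi^2}\cdot\frac{(\log\log N)^3}{\log N}. \]
\end{thm}

Theorem \ref{cot} is a special case of the asymptotic expansions in Section \ref{results}, which cover all the sums treated in \cite{BFH}.

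The closest results with rates of comparable strength concern continued fractions. Heinrich \cite{HE2} obtained the rate $(\log K)^2/K$ for the sum of the first $K$ partial quotients. For random fractions of denominator at most $Q$, Bettin and Drappeau \cite{BD} obtained the rate $(\log Q)^{-1+\epsilon}$, both for the sum of the partial quotients and in Vardi's Cauchy law for Dedekind sums \cite{VA}. See \cite{ESW} for the Cauchy law with a fixed denominator. The proof in \cite{BFH} compares the Diophantine sums with sums of $K\asymp\log N$ partial quotients, so one might expect the rate $(\log\log N)^2/\log N$. Theorem \ref{cot} shows that this is false. The reason is that a partial quotient of size $a$ uses up a stretch of length about $\log a$ of the range $0\le\log n\le\log N$. Very good approximations therefore repel each other.

We do not pass to a fixed number of partial quotients, which is the step responsible for the exponent $1/4$ in \cite{BFH}. Instead we write the sums in terms of lattices, as is done for related problems in \cite{BG,DF}, and expand the logarithm of the characteristic function to second order.

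\section{Main results}\label{results}

Let $\langle x\rangle\in(-1/2,1/2]$ be congruent to $x$ modulo $1$, and let $\|x\|=|\langle x\rangle|$. Given $p\ge1$ and $1$-periodic Borel functions $g_1,g_2:\R\to\R$, put
\[ f_1(x)=\frac{\one_{\{\langle x\rangle>0\}}}{\|x\|^p}+g_1(x),\qquad f_2(x)=\frac{\one_{\{\langle x\rangle<0\}}}{\|x\|^p}+g_2(x),\qquad S_j=\sum_{n=1}^N\frac{f_j(n\alpha)}{n^p}. \]
We use the notation
\[ T=\log N,\qquad \ell=\log\log N,\qquad X_j=\frac{S_j-E_{j,N}}{\sigma_pT^p}\quad(j=1,2), \]
with $\sigma_p$ and $E_{j,N}$ specified below. From now on $N$ is large. Implied constants may depend on $p,h,g_1,g_2$, and all expansions are uniform in $x,y\in\R$.

\subsection{Singularities of order 1}

For $p=1$ we keep the normalization of \cite[Theorem 2]{BFH}, that is, $\sigma_1=\pi/2$ and
\[ E_{j,N}=\frac{T^2}2+T\ell-\left(\gamma+\log\frac{2\pi}3-\frac{12\zeta'(2)}{\pi^2}-1-\int_0^1g_j(x)\dd x\right)T. \]

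\begin{thm}\label{main}
Let $p=1$, and let $g_1,g_2$ be of bounded variation on $[0,1]$. Then
\[ \mu(X_1\le x,\ X_2\le y)=G_1(x)G_1(y)-\frac{8}{3\pi^2}\,\frac{\ell^3}{T}\,(\partial_x+\partial_y)^2\big(G_1(x)G_1(y)\big)+O\left(\frac{\ell^2}{T}\right). \]
If $h$ is Lipschitz on $[0,1]$, then the error term equals $(\ell^2P_2(x,y)+\ell P_1(x,y)+O(1))/T$ with bounded smooth functions $P_1,P_2$ independent of $N$.

In particular, the Kolmogorov distance from $\mathrm{Stab}(1,1)\otimes\mathrm{Stab}(1,1)$ is asymptotic to a positive constant times $(\log\log N)^3/\log N$. It remains $\gg(\log\log N)^3/\log N$ under every other choice of centering and scaling sequences.
\end{thm}

With $g_1=g$ and $g_2=0$, the variables $S_1+S_2$ and $S_1-S_2$ are the sums associated with $1/\|x\|+g(x)$ and $1/\langle x\rangle+g(x)$, respectively.

\begin{cor}\label{maincor}
Under the assumptions of Theorem \ref{main},
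\[ \mu\left(\frac{X_1+X_2}2-\frac{2\log2}\pi\le x\right)=G_1(x)-\frac8{3\pi^2}\,\frac{\ell^3}T\,G_1''(x)+O\left(\frac{\ell^2}T\right). \]
If $h$ is Lipschitz on $[0,1]$, then
\[ \mu\left(\frac{X_1-X_2}2\le x\right)=\frac12+\frac{\arctan x}\pi-\frac{h(0)-h(1)}{6(1+x^2)}\,\frac\ell T+O\left(\frac1T\right). \]
For $\mu=\lambda$, the Kolmogorov distance of $(X_1-X_2)/2$ from the Cauchy law is $\asymp1/T$.
\end{cor}

Theorem \ref{cot} follows by taking $g(x)=\pi\cot(\pi x)-1/\langle x\rangle$ and $g(x)=\pi|\cot(\pi x)|-1/\|x\|$. Their integrals are $0$ and $2\log(2/\pi)$, respectively.

\subsection{Higher order singularities}

For $p>1$ let $\sigma_p=\zeta(2p)\big(\frac6{\pi^2}\cos(\frac\pi{2p})\Gamma(1-\frac1p)\big)^p$ and $E_{j,N}=0$. The rate in \cite[Theorem 4]{BFH} is $(\ell/T)^{p/(2p+2)}+T^{-1/p}$. The true order does not depend on $p$.

\begin{thm}\label{higher}
Let $p>1$, and assume that $|g_1(x)|,|g_2(x)|\ll\|x\|^{-p'}$ for some $0\le p'<p$. Then
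\[ \mu(X_1\le x,\ X_2\le y)=G_p(x)G_p(y)-\frac\ell T\,\frac{\partial^2}{\partial u^2}\Big(G_p(x/u^p)G_p(y/u^p)\Big)\Big|_{u=1}+O\left(\frac1T\right). \]
In particular, the Kolmogorov distance from the limit is asymptotic to a positive constant times $\log\log N/\log N$.
\end{thm}

\begin{cor}\label{highercor}
Let $G_+$ and $G_-$ be the distribution functions of $\mathrm{Stab}(1/p,1)$ and $\mathrm{Stab}(1/p,0)$. Under the assumptions of Theorem \ref{higher},
\[ \mu\left(\frac{X_1\pm X_2}{2^p}\le x\right)=G_\pm(x)-\frac\ell T\Big(p(p+1)xG_\pm'(x)+p^2x^2G_\pm''(x)\Big)+O\left(\frac1T\right). \]
\end{cor}

For $1<p<2$, the statement in \cite{BFH} contains a centering term $c_p\log N$. There is no conflict, since $c_p=0$. Indeed, by its derivation there, $c_p$ is a multiple of
\[ \frac1{p-1}+\int_1^\infty\frac{x^p+x^{p-1}-\lfloor x\rfloor^p}{x^2+x}\dd x-\lim_{M\to\infty}\bigg(\frac{M^{p-1}}{p-1}-\sum_{n\le M}n^p\log\frac{(n+1)^2}{n(n+2)}\bigg), \]
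which is seen to vanish by integrating over each interval $[n,n+1]$.

Section \ref{lattices} collects the facts on lattices that we need. Theorem \ref{main} and Corollary \ref{maincor} are proved in Section \ref{proofmain}, and Theorem \ref{higher} and Corollary \ref{highercor} in Section \ref{proofhigher}.

\section{Distribution of lattice points}\label{lattices}

Let $\nu$ be the invariant probability measure on the space of unimodular lattices in $\R^2$. For such a lattice $\Lambda$, let $|\Lambda|$ be the length of its shortest nonzero vector, and let $\Lambda^+$ be the set of its primitive vectors $v=(x,y)$ with $y>0$. Put
\[ \ma(s)=\begin{pmatrix}e^s&0\\0&e^{-s}\end{pmatrix},\qquad \mn(z)=\begin{pmatrix}1&z\\0&1\end{pmatrix},\qquad\Lambda_\alpha=\mn(\alpha)\Z^2=\{(n\alpha-k,n):n,k\in\Z\}. \]

We use the formulas of Siegel \cite{SI} and Schmidt \cite[Section 6]{SCH}; see also \cite[Section 2.1]{FA}. For bounded, compactly supported Borel functions $f$ of one, respectively two vectors in the upper half-plane,
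\begin{equation}\label{schmidt}
\int\sum_{v\in\Lambda^+}f(v)\dd\nu=\frac1{\zeta(2)}\int f(v)\dd v,\qquad\int\sum_{\substack{v,v'\in\Lambda^+\\v\ne v'}}f(v,v')\dd\nu=\frac1{\zeta(2)}\sum_{k\ne0}\frac{\varphi(|k|)}{|k|}\int f\dd\mathrm{vol}_k .
\end{equation}
Here $\varphi$ is Euler's function, and $\mathrm{vol}_k$ is the smooth measure on $\{\det(v,v')=k\}$ defined by $\mathrm{d}v\dd v'=\mathrm{d}\mathrm{vol}_k\dd k$.

We also use the effective equidistribution of horocycles, in the following consequence of a theorem of Str\"ombergsson \cite[Theorem 1]{ST}. There is an absolute constant $0<c_0\le1$ such that for all $\Lambda$ and all $R\ge0$,
\begin{equation}\label{horo}
\int_0^1F(\ma(R)\mn(z)\Lambda)\dd z=\int F\dd\nu+O\left(\|F\|_{C^4}(e^R|\Lambda|)^{-c_0}\right).
\end{equation}
The norm is the supremum of $|F|$ and of the absolute values of its Lie derivatives of order at most $4$.

The remaining facts are elementary. For an integer $n\ge1$ and a Borel set $I\subseteq\R$,
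\begin{equation}\label{first}
\int_0^1\#\{x:(x,n)\in\Lambda_\alpha,\ xn\in I\}\dd\alpha=\lambda(I)/n .
\end{equation}

\begin{lem}\label{count}
For $Y\ge1$ and $\eta>0$, let $\Omega(Y,\eta)=\{(x,y):Y\le y\le2Y,\ |xy|\le\eta\}$. Then $\#(\Lambda^+\cap\Omega(Y,\eta))\le1+8\eta$ for every unimodular lattice $\Lambda$. For fixed $r$,
\[ \int_0^1\#\{\text{distinct }v_1,\dots,v_r\in\Lambda_\alpha^+:v_i\in\Omega(Y_i,\eta_i)\text{ for all }i\}\dd\alpha\ll_r\eta_1\cdots\eta_r . \]
\end{lem}

\begin{proof}
The ratios $x/y$ of the vectors in the first claim lie in $[-\eta/Y^2,\eta/Y^2]$ and are at least $1/(4Y^2)$ apart. This proves the first claim, and reduces the second to the case where all $\eta_i\le1/2$. By symmetry it is enough to count tuples with $y_1\le\dots\le y_r$.

Each $v_i$ corresponds to a reduced fraction $k_i/y_i$ within $\eta_i/y_i^2$ of $\alpha$. There are $O(Y_1^2)$ choices for the first fraction. Further,
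\[ \frac1{y_iy_{i+1}}\le\left|\frac{k_i}{y_i}-\frac{k_{i+1}}{y_{i+1}}\right|\le\frac{\eta_i}{y_i^2}+\frac1{2y_iy_{i+1}} . \]
Hence the distance in the middle is at most $2\eta_i/y_i^2$, and $\eta_iY_{i+1}^2/Y_i^2\gg1$. Given the $i$th fraction, there are thus $O(\eta_iY_{i+1}^2/Y_i^2)$ choices for the next one. The last fraction confines $\alpha$ to an interval of length $O(\eta_r/Y_r^2)$. Multiplying these bounds proves the claim.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proofmain}

\subsection{Overview}

We first replace $S_j$ by a sum over $\Lambda_\alpha^+$, so that the characteristic function becomes the mean of a product $\prod_v(1+w(v))$. In Section \ref{blocks} we group the vectors into blocks according to $\log y$, and show that nonadjacent blocks are almost independent. Section \ref{terms} evaluates the contributions of single vectors and of pairs. The former gives the stable law, and the latter gives the leading correction. In Section \ref{small} we show that nothing else matters at small frequencies. All of this is done for every $p\ge1$. For $p=1$ we also need larger frequencies, which are treated in Section \ref{large}.

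We fix the parameters
\[ J=\lfloor T/\ell^2\rfloor,\qquad m=T/J\sim\ell^2,\qquad (U,\delta_0)=\begin{cases}(T^{100},\,1/20)&\text{if }p=1,\\(T^{100p/(p-1)},\,(p-1)/2)&\text{if }p>1.\end{cases} \]
The letter $\delta$ denotes a small positive constant, not necessarily the same at each occurrence. Note that $e^{-\delta m}$ is smaller than any fixed power of $1/T$. Vectors of frequencies carry the maximum norm, and $t=(t_1,t_2)$ and $\tau=(\tau_1,\tau_2)$ are always related by $t=\tau/(\sigma_pT^p)$.

\subsection{Reduction to a lattice sum}

Let $\psi(\omega)=\max(\omega^{-p}-U^{-p},0)$ for $\omega>0$, and $\psi(\omega)=0$ for $\omega\le0$. Define
\[ V_1=\sum_{(x,y)\in\Lambda_\alpha,\ 0<y\le N}\psi(xy),\qquad V_2=\sum_{(x,y)\in\Lambda_\alpha,\ 0<y\le N}\psi(-xy). \]
If $p>1$, we assume until Section \ref{proofhigher} that, with real constants $C_1,C_2$,
\begin{equation}\label{special}
f_1(x)=\sum_{k\ge0}(\{x\}+k)^{-p}+C_1\|x\|^{-p'},\qquad f_2(x)=\sum_{k\ge0}(\{-x\}+k)^{-p}+C_2\|x\|^{-p'} .
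\end{equation}

\begin{lem}\label{reduction}
There are constants $D_j$, and functions $B_j$ on $[0,1]$ of supremum norm and total variation at most $T^{O(1)}$, such that
\[ \mu(|S_j-V_j-B_j-D_j|>T^{-10})\ll T^{-10}\qquad(j=1,2). \]
If $p=1$, then $\E B_j=0$, $\E B_j^2\ll1$ and $D_j=\sum_{n\le N}\frac1n\big(\log\frac n{2U}+1+\int_0^1g_j\big)+O(1)$. If $p>1$, then $D_j=0$ and $\E|B_j|^\beta\ll1$ for some constant $1/p<\beta<1$.
\end{lem}

\begin{proof}
By symmetry we take $j=1$. Let first $p=1$, and write $f_1(x)=1/\{x\}+g^*(x)$ with $g^*$ of bounded variation. Then $S_1-V_1=\sum_{n\le N}(u_n+\tilde u_n)(n\alpha)$, where
\[ u_n(x)=\frac{g^*(x)}n-\sum_{k\ge1}\psi(n(\{x\}+k)),\qquad\tilde u_n(x)=\min\left(\frac1{n\{x\}},\frac1U\right). \]
We have
\[ \int_0^1(u_n+\tilde u_n)=\lim_{\epsilon\to0}\left(\frac1n\int_\epsilon^1f_1(x)\dd x-\int_\epsilon^\infty\psi(nx)\dd x\right)=\frac1n\left(\log\frac n{2U}+1+\int_0^1g_1\right). \]
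As $\psi$ is decreasing on $(0,\infty)$, the variation of $u_n$ is $O(1/n)$. For $k\ne0$ and $n\le N$, the Fourier coefficients thus satisfy
\[ \widehat{u_n}(k)\ll\frac1{n|k|},\qquad\widehat{\tilde u_n}(k)\ll\min\left(\frac Tn,\frac1{U|k|}\right)\ll\left(\frac T{nU}\right)^{1/2}|k|^{-1/2-1/T}. \]
With $d=\gcd(n,n')$, the $\lambda$-covariance of $u_n(n\alpha)$ and $u_{n'}(n'\alpha)$ is $\sum_{k\ne0}\widehat{u_n}(kn'/d)\widehat{u_{n'}}(-kn/d)\ll d^2/(nn')^2$. The corresponding bound for $\tilde u_n,\tilde u_{n'}$ is $T^2d/(Unn')$. Hence the $\lambda$-variances of
\[ \sum_{n\le U}u_n(n\alpha),\qquad\sum_{U<n\le N}u_n(n\alpha),\qquad\sum_{n\le N}\tilde u_n(n\alpha) \]
are $O(1)$, $O(1/U)$ and $O(T^5/U)$. Let $B_1$ be the first sum minus its $\mu$-expectation. Since $h$ is bounded, the claims follow from Chebyshev's inequality.

Now let $p>1$. By \eqref{first}, the contribution of the series in \eqref{special} to $S_1$ exceeds $V_1$ by a nonnegative quantity of mean $O(TU^{1-p})$. Choose $1/p<\beta<1$ with $\beta p'<1$, and put $B_1=C_1\sum_{n\le M}n^{-p}\min(\|n\alpha\|^{-p'},M)$. By the subadditivity of $x^\beta$,
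\[ \E|B_1|^\beta\ll1,\qquad\E\Big|C_1\sum_{n\le N}n^{-p}\|n\alpha\|^{-p'}-B_1\Big|^\beta\ll M^{-\delta}. \]
We take $M$ to be a large power of $T$, and apply Markov's inequality.
\end{proof}

It remains to study $\Phi(t)=\E e^{it\cdot(V+B)}$ for $|t|\le1$, where $V=(V_1,V_2)$ and $B=(B_1,B_2)$.

\subsection{Almost independent blocks}\label{blocks}

We collect the multiples of a primitive vector $v=(x,y)$ by setting
\[ \psi_y(\omega)=\sum_{1\le j\le N/y}\psi(j^2\omega),\qquad w_y(\omega)=\one_{\{|\omega|\ge1/U\}}\left(e^{it_1\psi_y(\omega)+it_2\psi_y(-\omega)}-1\right),\qquad w(v)=w_y(xy). \]
By \eqref{first}, outside a set of measure $O(T/U)$ no vector of $\Lambda_\alpha$ with $0<y\le N$ has $|xy|<1/U$. Outside this set,
\begin{equation}\label{product}
e^{it\cdot V}=\prod_{v\in\Lambda_\alpha^+}(1+w(v))\qquad\text{and}\qquad|V|\le T^{O(1)} .
\end{equation}
The function $w_y$ vanishes for $|\omega|>U$, and $|w_y(\omega)|\ll\min(1,|t|^{1/p}/|\omega|)$. For $y\le N/U$ it does not depend on $y$, and we call it $w_*$. It is close to the function $w_\circ$ given by
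\[ w_\circ(\omega)=e^{i\zeta(2p)t_1\omega^{-p}}-1,\qquad w_\circ(-\omega)=e^{i\zeta(2p)t_2\omega^{-p}}-1\qquad(\omega>0). \]
Indeed, with $r_y=\sum_{j\le N/y}j^{-2p}$ we have, for $\omega>0$,
\begin{equation}\label{loss}
0\le r_y\omega^{-p}-\psi_y(\omega)\le\sum_{j\ge1}\min\left((j^2\omega)^{-p},U^{-p}\right)\ll\min\left(U^{1/2-p}\omega^{-1/2},\omega^{-p}\right),
\end{equation}
also when the sums over $j$ are complete. Therefore
\begin{equation}\label{wclose}
|w_*(\omega)-w_\circ(\omega)|\ll\min\left((U|\omega|)^{-1/2},|\omega|^{-1}\right).
\end{equation}

For $1\le k\le J$, the $k$th block $\Lambda^{(k)}$ consists of the $v\in\Lambda^+$ with $(k-1)m<\log y\le km$. The value $y=1$ is included in the first block. Put
\[ Z_k=\prod_{v\in\Lambda^{(k)}}(1+w(v))-1,\qquad\Sigma_k=\sum_{v\in\Lambda^{(k)}}w(v),\qquad\Pi_k=\Sigma_k\Sigma_{k-1}+\frac12\sum_{\substack{v,v'\in\Lambda^{(k)}\\v\ne v'}}w(v)w(v'). \]
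These are functions of $\Lambda$, and under $\E$ they are evaluated at $\Lambda_\alpha$.

We split the ranges of $y$ and $|xy|$ dyadically and apply Lemma \ref{count}. This gives, for fixed $r$,
\begin{equation}\label{moments}
\E\sum|w(v_1)\cdots w(v_r)|\ll\varepsilon^r,\qquad\varepsilon:=\ell^3|t|^{1/p},
\end{equation}
where the sum runs over distinct vectors from a bounded number of blocks. The terms of degree at least $r$ in a product $\prod_i(1+w_i)$ add up to $\sum_{i_1<\dots<i_r}w_{i_1}\cdots w_{i_r}\prod_{i>i_r}(1+w_i)$. Since $|1+w(v)|=1$, dropping these terms from a product over a bounded number of blocks costs $O(\varepsilon^r)$ in mean.

The next lemma is proved by the thickening argument of Margulis; compare \cite{KM}.

\begin{lem}\label{mixing}
Let $k\ge0$, and let $P\ll1$ be a function on $[0,1]$ of total variation at most $T^{O(1)}e^{2km}$. Let $F$ be one of $\Sigma_i$, $\Pi_i$ or $Z_iZ_{i+1}\cdots Z_{i'}$, and assume that it involves only blocks of index at least $k+2$. Then
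\[ \int_0^1P(\alpha)F(\Lambda_\alpha)\dd\alpha=\int_0^1P(\alpha)\dd\alpha\int F\dd\nu+O(e^{-\delta m}). \]
\end{lem}

\begin{proof}
Extend $P$ periodically. Put $s=(k+1)m$, $\rho=e^{-c_0m/100}$ and $F^*(\Lambda)=F(\ma(-s)\Lambda)$. The function $F^*$ depends only on primitive vectors with $y>1$ and $|xy|\le U$. By Lemma \ref{count}, at most $T^{O(1)}$ vectors are involved, and $|F|\le T^{O(1)}$.

Call $\alpha$ exceptional if $\Lambda_\alpha$ has a vector with $1\le y\le2N$ and $|xy|\le2U$ for which one of the numbers
\[ \log(U|xy|),\qquad\log y-im\quad(1\le i\le J),\qquad\log(jy/N)\quad(1\le j\le U) \]
lies in $[-\rho,\rho]$. By \eqref{first}, the exceptional set has measure at most $T^{O(1)}\rho$.

Let $\mathsf b\in\mathrm{SL}_2(\R)$ be lower triangular and within $O(\rho^2)$ of the identity. Then $\mathsf b^{\pm1}$ multiplies each coordinate of a vector with $y\ge1/2$ and $|xy|\le2U$ by $1+O(U\rho^2)$. If $\alpha$ is not exceptional, then no relevant vector crosses the boundary of a block or a discontinuity of $w$. Between its discontinuities, $w$ is $T^{O(1)}$-Lipschitz in $xy$. Hence
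\begin{equation}\label{stable}
F^*(\mathsf b\,\ma(s)\Lambda_\alpha)=F(\Lambda_\alpha)+O(T^{O(1)}\rho^2).
\end{equation}

Let $\tilde F(\Lambda)$ be the average of $F^*(\mathsf g\Lambda)$ against a smooth bump function of integral $1$ on the $\rho^2$-neighborhood of the identity. Then $\int\tilde F\dd\nu=\int F\dd\nu$ and $\|\tilde F\|_{C^4}\le T^{O(1)}\rho^{-8}$. Each such $\mathsf g$ has the form $\mathsf b\,\mn(z)$ with $\mathsf b$ as above and $z\ll\rho^2$, and $\mn(z)\ma(s)\Lambda_\alpha=\ma(s)\Lambda_{\alpha+ze^{-2s}}$. A translation by at most $e^{m-2s}$ changes $P$ by at most $T^{O(1)}e^{-m}$ in $L^1$. Together with \eqref{stable}, this gives
\[ \int_0^1P(\alpha)F(\Lambda_\alpha)\dd\alpha=\int_0^1P(\alpha)\tilde F(\ma(s)\Lambda_\alpha)\dd\alpha+O(e^{-\delta m}). \]
Next we translate $\alpha$ by $ze^{m-2s}$ and average over $0\le z\le1$. Up to the same error, the last integral becomes
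\[ \int_0^1P(\alpha)\int_0^1\tilde F\big(\ma(m/2)\mn(z)\ma(s-m/2)\Lambda_\alpha\big)\dd z\dd\alpha . \]
By the union bound, $|\ma(s-m/2)\Lambda_\alpha|\ge e^{-m/4}$ outside a set of measure $O(e^{-m/2})$. For such $\alpha$, \eqref{horo} shows that the inner integral is $\int F\dd\nu+O(T^{O(1)}\rho^{-8}e^{-c_0m/4})$.
\end{proof}

\subsection{Single vectors and pairs}\label{terms}

Let $M(t)=\E\sum_{v\in\Lambda_\alpha^+}w(v)$.

\begin{lem}\label{single}
For $|t|\le1$,
\[ M(t)+i\sum_{j=1}^2t_j(D_j-E_{j,N})=\sum_{j=1}^2\left(\Psi(\tau_j)+\frac{ib_j\tau_j+R_j(\tau_j)}T\right)+O(T^{-10}). \]
Here $R_j(u)\ll|u|^{1/(2p)}+u^2$, and the real numbers $b_j\ll\ell$ do not depend on $\tau$. If $p>1$, then $b_j=0$. If $p=1$ and $h$ is Lipschitz on $[0,1]$, then $b_j=b_j'\ell+O(1)$ with constants satisfying $b_1'-b_2'=\frac\pi3(h(0)-h(1))$. If $p=1$ and $\mu=\lambda$, then $\Re R_j(u)=-\gamma|u|$.
\end{lem}

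\begin{proof}
The vectors with $x>0$ involve only $t_1$, and those with $x<0$ only $t_2$. We treat the former, and write $t,\tau$ for $t_1,\tau_1$. Extend $h$ periodically, and let
\[ e_q(x)=\sum_{a\bmod q,\ \gcd(a,q)=1}h(a/q+x)-\varphi(q). \]
Since $\sum_{a\bmod d}h(a/d+x)=d+O(1)$, M\"obius inversion gives $e_q(x)\ll d(q)$, the number of divisors of $q$. After the substitution $\alpha=a/q+\omega/q^2$, the vectors with $x>0$ contribute
\begin{equation}\label{M1}
\sum_{q\le N}\frac1{q^2}\int_{1/U}^\infty\left(e^{it\psi_q(\omega)}-1\right)\left(\varphi(q)+e_q(\omega/q^2)\right)\dd\omega .
\end{equation}
We shall use $\sum_{q\le N}\varphi(q)/q^2=T/\zeta(2)+O(1)$ and $r_q=\zeta(2p)+O(q/N)$, as well as
\begin{equation}\label{mellinw}
\int_0^\infty\left(e^{i\theta\omega^{-p}}-1\right)\omega^{z-1}\dd\omega=\frac1p\,\Gamma\Big(-\frac zp\Big)(-i\theta)^{z/p}\qquad(\theta\in\R,\ 0<\Re z<p).
\end{equation}

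Let $p>1$. By \eqref{loss} and \eqref{mellinw}, $\int_{1/U}^\infty(e^{it\psi_q}-1)=-\Gamma(1-1/p)(-itr_q)^{1/p}+O(T^{-100})$. The terms with $\varphi(q)$ in \eqref{M1} thus give $\Psi(\tau)(1+O(1/T))+O(T^{-10})$. The terms with $e_q$ give $O(|t|^{1/p})$. This proves the claim for $p>1$.

Let $p=1$. We use the classical integral
\[ \int_0^\infty\left(e^{i\theta/\omega}-1-\frac{i\theta}{\omega}\one_{\{\omega>1\}}\right)\dd\omega=-\frac\pi2|\theta|-i\theta\log|\theta|+i(1-\gamma)\theta . \]
We also have $\int_1^\infty\psi_q=\sum_{j\le N/q}j^{-2}(\log(U/j^2)-1)+O(U^{-1/2})$. Together with \eqref{loss}, these give
\[ \int_{1/U}^\infty\left(e^{it\psi_q}-1\right)=r_q\left(-\frac\pi2|t|-it\log|tr_q|+it(\log U-\gamma)\right)-2it\sum_{j\le N/q}\frac{\log j}{j^2}+O(U^{-1/2}). \]
Now $-\frac\pi2|t|-it\log|t|=\Psi(\tau)/T+it\log\frac{\pi T}2$. The identity $\sum_{q\mid n}\varphi(q)=n$ shows that
\[ \sum_{q\le N}\frac{\varphi(q)r_q}{q^2}=\sum_{n\le N}\frac1n=:H_N=T+\gamma+O(1/N). \]
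Up to $O(T^{-10})$, the terms with $\varphi(q)$ in \eqref{M1} therefore give
\[ \frac{H_N}T\Psi(\tau)+it\left(H_N\Big(\log\frac{\pi TU}2-\gamma\Big)-T\log\zeta(2)+2T\frac{\zeta'(2)}{\zeta(2)}+O(1)\right), \]
where the term $O(1)$ is real. When we add $it(D_1-E_{1,N})$, the terms with $\log U$, $T^2$, $T\ell$ and $T$ cancel. What remains is $\frac{H_N}T\Psi(\tau)+it(\gamma\ell+O(1))$. This settles the case $\mu=\lambda$, in which $e_q=0$.

In the terms with $e_q$, we use $|e^{it\psi_q}-1|\ll(|t|/\omega)^{1/2}$ for $\omega<1/T$, and $e^{it\psi_q}-1=it\psi_q+O(t^2/\omega^2)$ for $\omega\ge1/T$. The errors are $O((|\tau|^{1/2}+\tau^2)/T)$. The required formula follows with
\[ b_1=\frac2\pi\bigg(\gamma\ell+\sum_{q\le N}\frac1{q^2}\int_{1/T}^\infty\psi_q(\omega)e_q(\omega/q^2)\dd\omega\bigg)\ll\ell . \]

Finally, let $h$ be Lipschitz on $[0,1]$. Then $e_q(\omega/q^2)=e_q(0+)+O(\omega)$ for $0<\omega<1$. The range $1\le\omega\le q^2$ contributes $O(d(q)\log q)$ to the last integral. The range $\omega>q^2$ contributes $O(d(q))$ by the second mean value theorem, because $\psi_q$ is decreasing and $e_q$ has period $1$ and mean zero. Hence $b_1=b_1'\ell+O(1)$ with $b_1'=\frac2\pi(\gamma+\zeta(2)\sum_{q\ge1}e_q(0+)/q^2)$. The formula for $b_2'$ has $e_q(0-)$ instead. The two limits agree for $q\ge2$, and differ by $h(0)-h(1)$ for $q=1$.
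\end{proof}

The contribution of pairs is described by a kernel $\kappa$. For $z\ne0$, let $\rho_z(u)=(u^2+4z)^{-1/2}$ if $u^2+4z>0$, and $\rho_z(u)=0$ otherwise. Put
\[ \kappa_L(z)=\sum_{1\le k\le L}\frac{\varphi(k)}k\rho_z(k)-\frac1{\zeta(2)}\int_0^L\rho_z(u)\dd u . \]
We have $\sum_{k\le L}\varphi(k)/k=L/\zeta(2)+O(\log L)$. By partial summation, $\kappa(z)=\lim_{L\to\infty}\kappa_L(z)$ exists, and
\begin{equation}\label{kappalimit}
\kappa_L(z)=\kappa(z)+O(L^{-1}\log L)\qquad\text{if }L^2\ge8|z|+4 .
\end{equation}

\begin{lem}\label{kernel}
For $0<\Re s<1/4$ the following integrals converge absolutely, and
\[ \int_0^\infty\kappa(z)z^{s-1}\dd z=\tilde\kappa(s):=\frac{\Gamma(s)\Gamma(\frac12-s)}{4^s\sqrt\pi}\cdot\frac{\zeta(1-2s)}{\zeta(2-2s)},\qquad\int_0^\infty\kappa(-z)z^{s-1}\dd z=\cos(\pi s)\tilde\kappa(s). \]
\end{lem}

\begin{proof}
Let $\kappa^*(z)=\sup_L|\sum_{1\le k\le L}\rho_z(k)-\int_0^L\rho_z|$, and let $k_0$ be the least positive integer with $k_0^2+4z>0$. Since $\rho_z$ is decreasing on its support in $(0,\infty)$, we have $\kappa^*(z)\le\rho_z(k_0)+\int_0^{k_0}\rho_z$. This is
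\[ \ll\log\frac1{|z|}\quad\Big(|z|\le\frac18\Big),\qquad\ll z^{-1/2}\quad\Big(z>\frac18\Big),\qquad\ll|z|^{-1/4}\big(1-\{2\sqrt{|z|}\}\big)^{-1/2}\quad\Big(z<-\frac18\Big). \]
Thus $\kappa^*(z)|z|^{\Re s-1}$ is integrable. Expand $\varphi(k)/k$ by M\"obius inversion, and use $\rho_z(du)=d^{-1}\rho_{z/d^2}(u)$. This gives $|\kappa_L(z)|\le\sum_{d\ge1}d^{-2}\kappa^*(z/d^2)$. As $\sum_dd^{2\Re s-2}<\infty$, dominated convergence applies, and
\[ \int_0^\infty\kappa(\pm z)z^{s-1}\dd z=4^{-s}I_\pm\lim_{L\to\infty}\bigg(\sum_{k\le L}\varphi(k)k^{2s-2}-\frac{L^{2s}}{2s\zeta(2)}\bigg)=4^{-s}I_\pm\frac{\zeta(1-2s)}{\zeta(2-2s)} . \]
The limit was evaluated by partial summation and analytic continuation. Here
\[ I_+=\int_0^\infty\frac{x^{s-1}\dd x}{\sqrt{1+x}}=\frac{\Gamma(s)\Gamma(\frac12-s)}{\sqrt\pi},\qquad I_-=\int_0^1\frac{x^{s-1}\dd x}{\sqrt{1-x}}=\frac{\sqrt\pi\,\Gamma(s)}{\Gamma(\frac12+s)}=\cos(\pi s)I_+ . \qedhere \]
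\end{proof}

With $W_j=(-i\zeta(2p)\tau_j/\sigma_p)^{(1-s)/p}$, we define
\begin{align}
K(t)&=\frac1{\zeta(2)}\iint_{\R^2}w_\circ(\omega)w_\circ(\omega')\kappa(\omega\omega')\dd\omega\dd\omega',\notag\\
Q(\tau)&=\operatorname*{Res}_{s=0}\ e^{2\ell s}\,\frac{\Gamma(\frac{s-1}p)^2\,\tilde\kappa(s)}{p^2\zeta(2)}\left(W_1^2+W_2^2+2\cos(\pi s)W_1W_2\right).\label{Q}
\end{align}

\begin{lem}\label{pairs}
For $|t|\le1$ and $3\le k<J$,
\[ \int\Pi_k\dd\nu-\frac32\left(\int\Sigma_k\dd\nu\right)^2=mK(t)+O(T^{-10}). \]
If $|t|\le(\ell^2/T)^p$, then $TK(t)=Q(\tau)/T+O(T^{-1-\delta})$.
\end{lem}

\begin{proof}
In the blocks concerned, $w(v)=w_*(xy)$. In the coordinates $\omega=xy$ and $u=\log y$ we have $\mathrm{d}v=\mathrm{d}\omega\dd u$, so \eqref{schmidt} gives $\int\Sigma_k\dd\nu=\frac m{\zeta(2)}\int w_*$. Also $\det(v,v')=\omega e^r-\omega'e^{-r}$, where $r=u'-u$.

The sum $2\Pi_k$ runs over ordered pairs with $(u,u')$ in a diagonal translate of $(0,2m]^2\setminus(0,m]^2$. For given $r$, the admissible $u$ form a set of measure $\int_m^{2m}\one_{\{|r|\le R\}}\dd R$. Note also that $\int_m^{2m}2R\dd R=3m^2$. By \eqref{schmidt}, the left-hand side of the first claim is therefore
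\[ \frac1{2\zeta(2)}\int_m^{2m}\iint w_*(\omega)w_*(\omega')\Bigg(\sum_{|r|\le R}\frac{\varphi(n)}{n\,|\omega e^r+\omega'e^{-r}|}-\frac{2R}{\zeta(2)}\Bigg)\dd\omega\dd\omega'\dd R, \]
where the sum is over those $r$ for which $n=|\omega e^r-\omega'e^{-r}|$ is a positive integer.

Put $z=\omega\omega'$, and recall that $1/U\le|\omega|,|\omega'|\le U$. As $r$ runs through $[-R,R]$, the quantity $n$ decreases from a value $L_1$ to $2\sqrt{\max(-z,0)}$, and then increases to a value $L_2$. Here $L_1,L_2\ge e^m/(2U)$. On both branches, $|\mathrm{d}r/\mathrm{d}n|=|\omega e^r+\omega'e^{-r}|^{-1}=\rho_z(n)$. For almost all $\omega,\omega'$ the large bracket thus equals $\kappa_{L_1}(z)+\kappa_{L_2}(z)$, which is $2\kappa(z)+O(e^{-m/2})$ by \eqref{kappalimit}.

It remains to replace $w_*$ by $w_\circ$. Both are $O(|\omega|^{-7/8})$, and $\int|\omega'|^{-7/8}|\kappa(\omega\omega')|\dd\omega'\ll|\omega|^{-1/8}$ by Lemma \ref{kernel}. So $K(t)$ converges absolutely, and by \eqref{wclose} the replacement costs $O(mU^{-1/8})$. This proves the first claim.

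For the second claim, apply the Mellin--Parseval formula in each quadrant, using \eqref{mellinw} with $z=1-s$ and Lemma \ref{kernel}. This shows that $T^2K(t)$ is $\frac1{2\pi i}$ times the integral of the function in \eqref{Q} along the line $\Re s=1/8$. The formula is justified, and the line can be moved, for the following reason. In the region $-\delta\le\Re s\le1/8$, $|\Im s|\ge1$, the functions $\tilde\kappa(s)$ and $\cos(\pi s)\tilde\kappa(s)$ are bounded, and Stirling's formula gives
\[ \Gamma\Big(\frac{s-1}p\Big)W_j\ll|\tau_j|^{(1-\Re s)/p}\,|\Im s|^{-1/2-7/(8p)} . \]
For small $\delta$, moving the line to $\Re s=-\delta$ crosses only the pole at $0$. The new integral is $O(T^{-2\delta}\ell^{O(1)})$.
\end{proof}

\subsection{Small frequencies}\label{small}

We adapt Heinrich's factorization method for $m$-dependent variables \cite{HE1}.

\begin{lem}\label{smallfreq}
If $|t|\le T^{-\delta_0}$, then $\Phi(t)\ll\exp(-\delta T|t|^{1/p})+T^{-10}$. If $|t|\le(\ell^2/T)^p$, then
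\[ \Phi(t)=\exp\big(M(t)+TK(t)\big)+O(T^{-1-\delta}). \]
\end{lem}

\begin{proof}
Fix $r\ge2$ so large that $\varepsilon^r\le T^{-20}$ whenever $|t|\le T^{-\delta_0}$. Let $Y_k=he^{it\cdot B}\prod_{i\le k}(1+Z_i)$ and $\phi_k=\int_0^1Y_k\dd\alpha$. By \eqref{product}, $\Phi(t)=\phi_J+O(T/U)$.

Apart from $he^{it\cdot B}$, the function $Y_k$ has one factor for each reduced fraction $a/q$ with $q\le e^{km}$ and $|a/q|\le U+1$. Each factor has modulus $1$ and variation at most $T^{O(1)}$. Hence Lemma \ref{mixing} applies with $P=Y_k$, and also with $P=h$. For $k>r$, repeated use of $Y_i=Y_{i-1}+Z_iY_{i-1}$ gives
\[ Y_k=Y_{k-1}+\sum_{j=1}^rZ_k\cdots Z_{k-j+1}Y_{k-j-1}+Z_k\cdots Z_{k-r}Y_{k-r-1}. \]
By Lemma \ref{mixing} and \eqref{moments},
\begin{equation}\label{recursion}
\phi_k=\phi_{k-1}+\sum_{j=1}^rA_{k,j}\phi_{k-j-1}+O(T^{-20}),\qquad A_{k,j}:=\E(Z_k\cdots Z_{k-j+1})\ll\varepsilon^j .
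\end{equation}

Lemma \ref{reduction} and \eqref{moments} give $\phi_k=1+O(\varepsilon)$ for $k\le r$. Define
\[ z_k=\frac{\phi_k}{\phi_{k-1}}\quad(1\le k\le r),\qquad z_k=1+\sum_{j=1}^r\frac{A_{k,j}}{z_{k-1}\cdots z_{k-j}}\quad(r<k\le J). \]
By induction $|z_k|\ge1/2$, and so $z_k=1+O(\varepsilon)$ uniformly in $k$. The differences $d_k=\phi_k-z_k\phi_{k-1}$ vanish for $k\le r$, and
\[ \phi_{k-j-1}=\frac{\phi_{k-1}}{z_{k-1}\cdots z_{k-j}}+O\Big(\max_{i<k}|d_i|\Big)\qquad(j\le r<k). \]
Thus \eqref{recursion} gives $d_k\ll\varepsilon\max_{i<k}|d_i|+T^{-20}$. Consequently $d_k\ll T^{-20}$ for all $k$.

By \eqref{moments}, $\log z_k=\E\Sigma_k+O(\varepsilon^2)$ for $k>r$. For $2\le k<J$, Lemma \ref{mixing} gives $\E\Sigma_k=\frac m{\zeta(2)}\int w_*+O(e^{-\delta m})$. As $\Re w_*\le0$, \eqref{wclose} shows that
\[ \Re\int w_*\le\Re\int_{-1}^1w_\circ+O(U^{-1/2})\le-\delta|t|^{1/p}+O(U^{-1/2}). \]
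Since $\varepsilon^2=o(m|t|^{1/p})$, we obtain $|z_k|\le\exp(-\delta m|t|^{1/p}+O(T^{-20}))$ for $r<k<J$. In particular the errors $d_k$ are amplified by at most a bounded factor, and
\begin{equation}\label{factor}
\Phi(t)=\phi_r\prod_{r<k\le J}z_k+O(T^{-19}).
\end{equation}
The first claim follows.

Now let $|t|\le(\ell^2/T)^p$, so that $\varepsilon\le\ell^5/T$. For $r+1<k<J$, \eqref{moments} and Lemmas \ref{mixing} and \ref{pairs} give
\begin{align*}
\log z_k&=A_{k,1}+A_{k,2}-A_{k,1}A_{k-1,1}-\tfrac12A_{k,1}^2+O(\varepsilon^3)\\
&=\E\Sigma_k+\E\Pi_k-\E\Sigma_k\,\E\Sigma_{k-1}-\tfrac12(\E\Sigma_k)^2+O(\varepsilon^3)\\
&=\E\Sigma_k+mK(t)+O(\varepsilon^3+T^{-10}).
\end{align*}
In particular $mK(t)\ll\varepsilon^2+T^{-10}$.

Removing the factor $e^{it\cdot B}$ changes $\phi_r$ by $O(T^{-1-\delta})$. Indeed, for $p>1$ the change is $O(|t|^\beta)$. For $p=1$ it is at most
\[ |\E(e^{it\cdot B}-1)|+\E\bigg(|t\cdot B|\,\Big|\prod_{k\le r}(1+Z_k)-1\Big|\bigg)\ll|t|^2+|t|\varepsilon^{1/2} \]
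by the Cauchy--Schwarz inequality. Hence $\log\phi_r=\sum_{k\le r}\E\Sigma_k+O(T^{-1-\delta})$. The logarithms of the factors in \eqref{factor} thus add up to $M(t)+TK(t)+O(T^{-1-\delta})$. As $|\Phi|\le1$, the second claim follows.
\end{proof}

\subsection{Large frequencies}\label{large}

Here we vary many widely separated partial quotients. They interact through the condition $y\le N$, which we remove by Fourier analysis in the logarithm of the denominator. A device of this kind is used with transfer operators in \cite{BV,BD}.

\begin{lem}\label{largefreq}
If $p=1$ and $T^{-1/20}\le|t|\le1$, then $\Phi(t)\ll T^{-10}$.
\end{lem}

\begin{proof}
Let $\psi^t(\omega)=t_1\psi(\omega)+t_2\psi(-\omega)$, which is a $1$-Lipschitz function of $1/\omega$. Let $\chi$ equal $1$ on $(-\infty,T]$ and $0$ on $[T+U^{-2},\infty)$, and be linear in between. By \eqref{first}, outside a set of measure $O(1/U)$,
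\begin{equation}\label{phase}
t\cdot V=\sum_{(x,y)\in\Lambda_\alpha,\ y>0}\psi^t(xy)\chi(\log y).
\end{equation}
Write $\alpha=[0;a_1,a_2,\dots]$ with convergents $p_k/q_k$, and let $n=\lceil m\rceil$. At a cost of $O(T^{-19})$, we restrict to the event that $a_k\le T^{20}$ for all $k\le4T$. At a cost of $T^{O(1)}2^{-n}$, we replace $he^{it\cdot B}$ by its conditional $\lambda$-expectation given $a_1,\dots,a_n$.

\emph{Step 1: decomposition into cones.} Put $v_k=(q_k\alpha-p_k,q_k)$, $\xi_k=[a_k;a_{k+1},\dots]$ and $\eta_k=q_{k-2}/q_{k-1}$. Recall that $q_{k-1}(\xi_k+\eta_k)=\xi_1\cdots\xi_k$. A lattice vector $(x,y)=bv_{k-2}+cv_{k-1}$ satisfies
\begin{equation}\label{XY}
y=q_{k-1}Y,\qquad xy=(-1)^k\frac{XY}{\xi_k+\eta_k},\qquad\text{where }X=b\xi_k-c,\quad Y=b\eta_k+c .
\end{equation}
The lattice vectors with $y>0$ are partitioned into the cone $\mathcal C_0=\{x\ge\alpha y\}$ and the cones
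\[ \mathcal C_k=\{bv_{k-2}+cv_{k-1}:0<c\le a_kb\}\qquad(k\ge1), \]
which lie between $v_{k-2}$ and $v_k$. Only $k\le3T$ contribute to \eqref{phase}, as $q_{k-1}>2N$ otherwise.

In $\mathcal C_k$ we have $X\ge b/\xi_{k+1}$ and $Y\ge c$, hence $|xy|\ge bc\,T^{-41}$. So only pairs $b,c\le T^{O(1)}$ contribute. For each of them, $\psi^t(xy)$ is a function of $(\xi_k,\eta_k)$ whose size and Lipschitz constant are at most $T^{O(1)}$. The same holds for $\mathcal C_0$ with $\alpha$ as the variable. Changing partial quotients at distance at least $n$ from $k$ changes $\xi_k$ and $\eta_k$ by $O(2^{-n})$.

\emph{Step 2: conditioning.} Choose $j\in\{1,2\}$ with $|t_j|=|t|$. Let $r=\lfloor T^{1/2}\rfloor$, $k_i=2in+j$ for $1\le i\le r$, and $k^*=k_r+n$. We condition on all partial quotients other than $\mathbf a=(a_{k_1},\dots,a_{k_r})$. Under $\lambda$, the conditional probability of $\mathbf a\in[1,T^{20}]^r$ is proportional to $e^{-2\vartheta(\mathbf a)}$, where
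\[ \vartheta(\mathbf a)=\log(q_{k^*}\xi_{k^*+1}+q_{k^*-1})=\sum_{k\le k^*+1}\log\xi_k\ll T^{1/2}\ell^3 . \]
Let $\Theta(\mathbf a)$ be the part of \eqref{phase} coming from the cones with $k\le k^*$. In this part $\chi=1$. Let $\Theta_i(a)$ be its value when $a_{k_i}=a$ and the other entries of $\mathbf a$ are $1$.

Every $k$ is at distance less than $n$ from at most one $k_i$. Moreover $e^{\vartheta}=q_{k-1}(\xi_k+\eta_k)\xi_{k+1}\cdots\xi_{k^*+1}$, and only the factor $\xi_k+\eta_k$ depends on $a_k$. Step 1 therefore gives
\[ \Theta(\mathbf a)=\mathrm{const}+\sum_{i=1}^r\Theta_i(a_{k_i})+O(e^{-\delta m}),\qquad\vartheta(\mathbf a)=\mathrm{const}+\sum_{i=1}^r\log(a_{k_i}+s_i)+O(e^{-\delta m}), \]
where the constants and the numbers $s_i\in[0,2]$ do not depend on $\mathbf a$.

For a contributing pair $(b,c)$ in a cone with $k>k^*$, \eqref{XY} shows that $xy$ and $\log y-\vartheta$ are independent of $\mathbf a$ up to $O(e^{-\delta m})$. These cones thus contribute $\mathcal E(\vartheta(\mathbf a))+O(e^{-\delta m})$, where $\mathcal E$ is a real $T^{O(1)}$-Lipschitz function. We extend $e^{i\mathcal E}$ from $[0,T]$ evenly and periodically, and take a Fej\'er mean. This approximates it within $T^{-10}$ by a combination of $T^{O(1)}$ exponentials $e^{i\theta\vartheta}$ with $|\theta|\le T^{O(1)}$, whose coefficients have modulus at most $1$.

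For each exponential, the conditional expectation factorizes up to $O(e^{-\delta m})$. Since $(1-T^{-2/5})^r$ decays faster than any power of $T$, it suffices to prove that
\begin{equation}\label{gap}
\bigg|\sum_{1\le a\le T^{20}}\pi_i(a)e^{i(\Theta_i(a)+\theta\log(a+s_i))}\bigg|\le1-T^{-2/5}
\end{equation}
for each of the $r$ factors. Here $\pi_i$ is the probability distribution proportional to $(a+s_i)^{-2}$.

\emph{Step 3: increasing one partial quotient.} Let $A=\lfloor T^{1/10}\rfloor$ and $\epsilon=\ell^3/A$. We claim that
\begin{equation}\label{increment}
\Theta_i(a+1)-\Theta_i(a)=\zeta(2)t_j+O(\epsilon)\qquad(A\le a\le3A).
\end{equation}
Put $k=k_i$. By Step 1, only the cones $\mathcal C_l$ with $|l-k|<n$ matter. We describe their vectors by the coordinates \eqref{XY} belonging to the index $k$. The contributing vectors have $|b|\le T^{O(n)}=e^{O(\ell^3)}$. With $u=\xi_k+\eta_k$ we have $X+Y=bu$, and $u$ increases by $1$ when $a$ does.

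The vectors with $b=0$ are the multiples of $v_{k-1}$. As $k\equiv j\pmod2$, they contribute $t_j\sum_{c\ge1}\max(u/c^2-1/U,0)$. This increases by $\zeta(2)t_j+O(U^{-1/2})$.

We match the vectors with $b\ne0$ before and after the change as follows.
\begin{itemize}
\item In $\mathcal C_l$ with $l<k$, and in the part $c\le ab/2$ of $\mathcal C_k$, we keep $(b,c)$. Then $(X,Y)$ becomes $(X+b,Y)$, and $u/(XY)$ changes by exactly $-1/(X(X+b))$.
\item In $\mathcal C_l$ with $l>k$, and in the rest of $\mathcal C_k$, we replace $c$ by $c+b$. Then $(X,Y)$ becomes $(X,Y+b)$, and $u/(XY)$ changes by exactly $-1/(Y(Y+b))$.
\end{itemize}
For $l\ne k$ this matching preserves the coefficients in the basis $v_{l-2},v_{l-1}$, so it is a bijection on $\mathcal C_l$.

The quotient $|X/Y|$ equals $|x/y|$ divided by the corresponding ratio for $v_{k-1}$, and these ratios decrease along the sequence $(v_l)$. Thus $|Y|\ll|X|$ in the first case and $|X|\ll|Y|$ in the second; in $\mathcal C_k$ this follows directly from the range of $c$. In both cases $\psi^t(xy)$ changes by $O(1/(b^2u^2+Y^2))$. The sum of these bounds over $c$ is $O(1/(|b|u))$, and the sum over $b$ is then $O(\ell^3/u)$.

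The unmatched vectors are those of the new cone $\mathcal C_k$ with $ab/2<c\le ab/2+b$. They have $|xy|\gg ab^2$, and contribute $\ll\sum_{b\le U}1/(ab)\ll\ell/a$. This proves \eqref{increment}.

\emph{Step 4: proof of \eqref{gap}.} Suppose that \eqref{gap} fails. We have $\pi_i(a)\gg T^{-1/5}$ for $a\le4A$. For these $a$, the phases in \eqref{gap} are therefore within $O(T^{-1/10})$ of a constant modulo $2\pi$. Let $\Delta_l(a)$ be the $l$th forward difference of $\theta\log(a+s_i)$. By \eqref{increment},
\begin{equation}\label{congruence}
\Delta_1(a)\equiv-\zeta(2)t_j+O(\epsilon)\pmod{2\pi}\qquad(A\le a\le3A).
\end{equation}
For each fixed $l\ge1$ and $A\le a\le2A$ we thus have
\[ \Delta_l(a)\equiv\Delta_l(A)+O(\epsilon)\pmod{2\pi},\qquad\text{while}\qquad|\Delta_l(a)|=(1+o(1))(l-1)!\,|\theta|a^{-l}. \]
As $|\theta|\le A^{O(1)}$, the bound $\Delta_l\ll\epsilon$ holds on $[A,2A]$ for some bounded $l$.

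Suppose this bound holds for $l+1$. Then $\Delta_l$ moves in steps of size $o(1)$, so the congruence becomes the equality $\Delta_l(a)=\Delta_l(A)+O(\epsilon)$. Since $|\Delta_l(2A)|\le\frac23|\Delta_l(A)|$, it follows that $\Delta_l\ll\epsilon$ on $[A,2A]$. By downward induction $\Delta_1\ll\epsilon$. Now \eqref{congruence} says that $\zeta(2)t_j$ is within $O(\epsilon)$ of $2\pi\Z$. This contradicts $T^{-1/20}\le|t_j|\le1$.
\end{proof}

\subsection{Completing the proof}

We write $\hat\pi(\tau)=\int e^{i\tau\cdot x}\dd\pi(x)$ for the Fourier transform of a measure $\pi$. For any $p\ge1$, define $\pi_N$ by
\begin{equation}\label{piN}
\hat\pi_N(\tau)=e^{\Psi(\tau_1)+\Psi(\tau_2)}\left(1+\frac{Q(\tau)+ib_1\tau_1+ib_2\tau_2}T\right).
\end{equation}
By \eqref{Q}, this is a linear combination, with bounded real coefficients, of products $F_1(\tau_1)F_2(\tau_2)$. Each factor is $e^{\Psi(u)}$ or $e^{\Psi(u)}(-iu)^{k/p}\log^l(-iu)$ with $k\in\{1,2\}$ and $0\le l\le3$. These functions are continuous and decay rapidly together with their derivatives. Their $n$th derivatives are $O(|u|^{\delta-n})$ near $0$ for $n=1,2$. Integrate by parts once, and once more on $|u|>1/|x|$. This shows that they are Fourier transforms of smooth real functions of size $O((1+|x|)^{-1-\delta})$. Hence $\pi_N$ is a real signed measure with density $\ll(1+|x|)^{-1-\delta}(1+|y|)^{-1-\delta}$.

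\begin{lem}\label{inversion}
The distribution functions of $(X_1,X_2)$ and of $\pi_N$ differ by $O(1/T)$. The same holds for their images under the maps $(x,y)\mapsto(x\pm y)/2^p$.
\end{lem}

\begin{proof}
The distribution functions of $\pi_N$ and of its images are uniformly Lipschitz. By Lemma \ref{reduction}, we may therefore replace $X_j$ by $\tilde X_j=(V_j+B_j+D_j-E_{j,N})/(\sigma_pT^p)$. For $|\tau|\le T$ we have
\begin{equation}\label{cf}
\E e^{i\tau\cdot\tilde X}=\hat\pi_N(\tau)+e^{\Psi(\tau_1)+\Psi(\tau_2)}\,\frac{R_1(\tau_1)+R_2(\tau_2)}T+O(T^{-1-\delta}).
\end{equation}
For $|t|\le(\ell^2/T)^p$ this follows from Lemmas \ref{single}, \ref{pairs} and \ref{smallfreq}. For larger $|t|$, the left-hand side is $O(T^{-10})$ by Lemmas \ref{smallfreq} and \ref{largefreq}, and so are the explicit terms on the right. Here we used that $|\tau|\le T$ implies $|t|\le1$ if $p=1$, and $|t|\le T^{-\delta_0}$ if $p>1$.

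We use the standard smoothing argument. Let $\chi$ be a Schwartz probability density on $\R$ with $\hat\chi$ supported in $[-1,1]$, and let $\xi$ be a random vector with density $\chi\otimes\chi$. Let $F$ be the difference of the distribution functions of $\tilde X$ and $\pi_N$, and put $F^\chi(z)=\mathbb{E}F(z-\xi/T)$. Choose $a$ with $\Pr(|\xi|\le a)\ge3/4$. If $F(z)>0$, then monotonicity and the Lipschitz property give
\[ F^\chi(z+(a,a)/T)\ge\tfrac34F(z)-\tfrac14\|F\|_\infty-O(1/T). \]
A symmetric inequality holds if $F(z)<0$. Hence $\|F\|_\infty\le2\|F^\chi\|_\infty+O(1/T)$.

By \eqref{product}, Lemma \ref{reduction} and the decay of $\pi_N$, both smoothed measures have total variation $O(1/T)$ outside a square of side $T^{O(1)}$. We may thus replace quadrants by rectangles $I_1\times I_2$ with sides at most $T^{O(1)}$. It remains to bound
\[ \iint\left(\E e^{i\tau\cdot\tilde X}-\hat\pi_N(\tau)\right)\prod_{j=1}^2\hat\chi(\tau_j/T)\,\widehat{\one_{I_j}}(-\tau_j)\dd\tau_1\dd\tau_2 . \]
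As $\widehat{\one_{I_j}}(u)\ll\min(T^{O(1)},1/|u|)$, the error term in \eqref{cf} contributes $O(\ell^2T^{-1-\delta})$. The term with $R_1$ is $1/T$ times a product of two integrals. The integral in $\tau_1$ is $O(1)$ by the bound on $R_1$. The integral in $\tau_2$ is $2\pi$ times a probability. The term with $R_2$ is treated in the same way.

The claim on the images follows by the same argument in one dimension, using \eqref{cf} on the lines $\tau_2=\pm\tau_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $p=1$. As $s\to0$, we have $\Gamma(s-1)^2\sim s^{-2}$ and $\tilde\kappa(s)\sim-1/(2\zeta(2)s^2)$, and $W_j\to-2i\zeta(2)\tau_j/\pi$. The pole in \eqref{Q} has order four. Hence $Q$ is a cubic polynomial in $\ell$, with leading term
\[ \frac{(2\ell)^3}{3!}\cdot\frac{-1}{2\zeta(2)^2}\left(\frac{-2i\zeta(2)}\pi\right)^2(\tau_1+\tau_2)^2=\frac{8\ell^3}{3\pi^2}(\tau_1+\tau_2)^2 . \]
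Multiplication of the Fourier transform by $(\tau_1+\tau_2)^2$ corresponds to the operator $-(\partial_x+\partial_y)^2$. Both expansions now follow from \eqref{piN}, Lemma \ref{inversion} and the properties of $b_j$ in Lemma \ref{single}.

For the last claim it suffices to consider the first marginal. Let $\epsilon_N=8\ell^3/(3\pi^2T)$. Suppose that along a subsequence $\mu(X_1\le a_Nx+c_N)=G_1(x)+o(\epsilon_N)$ uniformly in $x$, for some $a_N>0$ and $c_N\in\R$. By the convergence of types theorem, $a_N\to1$ and $c_N\to0$. The expansion just proved gives, for every $x$,
\[ \big((a_N-1)x+c_N\big)G_1'(x)-\epsilon_NG_1''(x)=o\big(|a_N-1|+|c_N|+\epsilon_N\big). \]
Dividing by the last bracket and passing to a limit, we find that $G_1'$, $xG_1'$ and $G_1''$ are linearly dependent. Then $G_1'$ would be a Gaussian density, which is false.
\end{proof}

\begin{proof}[Proof of Corollary \ref{maincor}]
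For the first claim, apply Lemma \ref{inversion} and put $\tau=(u/2,u/2)$ in \eqref{piN}. Note that $2\Psi(u/2)=\Psi(u)+iu(2\log2)/\pi$.

For the second claim, put $\tau=(u/2,-u/2)$. Then
\[ W_1^2+W_2^2=2\cos(\pi(1-s))W_1W_2=-2\cos(\pi s)W_1W_2, \]
so the function in \eqref{Q} vanishes identically. Thus $\hat\pi_N(u/2,-u/2)=e^{-|u|}(1+iu(b_1-b_2)/(2T))$. The corresponding distribution function is
\[ \frac12+\frac{\arctan x}\pi-\frac{b_1-b_2}{2\pi T(1+x^2)}, \]
and $b_1-b_2=\frac\pi3(h(0)-h(1))\ell+O(1)$ by Lemma \ref{single}.

Finally, let $\mu=\lambda$. By \eqref{cf} and Lemma \ref{single},
\[ \Re\E e^{iu(\tilde X_1-\tilde X_2)/2}-e^{-|u|}=-\frac{\gamma|u|e^{-|u|}}T+O(T^{-1-\delta})\qquad(|u|\le1). \]
Integrate against a fixed nonnegative smooth bump function on $[-1,1]$. The right-hand side gives a quantity of size $\gg1/T$. By Parseval's formula and integration by parts, the left-hand side gives at most a constant times the Kolmogorov distance of $(\tilde X_1-\tilde X_2)/2$ from the Cauchy law. Passing from $\tilde X_j$ to $X_j$ changes this distance by $O(T^{-10})$.
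\end{proof}

\section{Proof of Theorem \ref{higher}}\label{proofhigher}

\begin{proof}[Proof of Theorem \ref{higher} and Corollary \ref{highercor}]
Each $f_j$ lies almost everywhere between two functions of the form \eqref{special}. All the probabilities in question are monotone in $f_1$ and in $f_2$, and the claimed main terms do not depend on $g_1,g_2$. We may therefore assume \eqref{special}. Then Lemma \ref{inversion} applies, with $b_1=b_2=0$.

For $p>1$ the function $\Gamma((s-1)/p)$ is regular at $0$, so the pole in \eqref{Q} has order two. By the definition of $\sigma_p$, at $s=0$ we have $\Gamma(-1/p)W_j/(p\zeta(2))=\Psi(\tau_j)$. Since $\tilde\kappa(s)\sim-1/(2\zeta(2)s^2)$, it follows that
\[ Q(\tau)=-\ell\,\big(\Psi(\tau_1)+\Psi(\tau_2)\big)^2+Q_0(\tau) \]
with $Q_0$ independent of $N$. The term $Q_0$ contributes $O(1/T)$ to the distribution function of $\pi_N$. Moreover,
\[ \big(\Psi(\tau_1)+\Psi(\tau_2)\big)^2e^{\Psi(\tau_1)+\Psi(\tau_2)}=\frac{\partial^2}{\partial u^2}\,e^{u(\Psi(\tau_1)+\Psi(\tau_2))}\Big|_{u=1}. \]
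As $u\Psi(\tau_j)=\Psi(u^p\tau_j)$, the exponential on the right is the characteristic function of $G_p(x/u^p)G_p(y/u^p)$. This proves the expansion in Theorem \ref{higher}. The coefficient of $\ell/T$ is not identically zero, because the corresponding Fourier transform is not.

At $\tau=2^{-p}(v,\pm v)$, the sum $\Psi(\tau_1)+\Psi(\tau_2)$ equals $\Psi(v)$ and $-|v|^{1/p}$, respectively. The same computation then gives the correction
\[ -\frac\ell T\,\frac{\partial^2}{\partial u^2}G_\pm(x/u^p)\Big|_{u=1}=-\frac\ell T\Big(p(p+1)xG_\pm'(x)+p^2x^2G_\pm''(x)\Big), \]
which proves Corollary \ref{highercor}.
\end{proof}

\end{document}
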